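\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The diameter of the interlacement graph\\ for arbitrary random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{MSC2020: Primary 60K35; Secondary 60G50, 60K37.}
\footnotetext{Keywords: Random interlacement; intersection of random walks; random walk on a group; random conductances.}

\begin{abstract}
Call two trajectories of an interlacement point process adjacent if they intersect. For simple random walk on $\Z^d$, the resulting graph has diameter $\lceil d/2\rceil-1$, by a theorem of R\'ath--Sapozhnikov and Procaccia--Tykesson. We determine the diameter for every irreducible transient random walk on every countable group, and for simple random walk on every transient vertex-transitive graph. No symmetry, moment condition or heat kernel estimate is assumed. For a symmetric walk, the diameter is the least $k\geq1$ with $\sum_n n^kp^n(o,o)=\infty$. We also prove that invariant random conductances never give a larger diameter than their mean does. In particular, the bound $\lceil d/2\rceil-1$ holds for all stationary nearest-neighbor conductances on $\Z^d$ with finite mean, and it is attained on supercritical percolation clusters.
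\end{abstract}

\section{Introduction}

Random interlacements were defined by Sznitman \cite{Sz} on $\Z^d$, $d\geq3$, and by Teixeira \cite{Te} on transient weighted graphs. The model is a Poisson cloud of doubly infinite random walk trajectories. On $\Z^d$, R\'ath and Sapozhnikov \cite{RS} and, independently, Procaccia and Tykesson \cite{PT} proved that the intersection graph of these trajectories has diameter $\lceil d/2\rceil-1$. The first proof estimates capacities in large balls, and the second uses the stochastic dimension of \cite{BKPS}. Lacoin and Tykesson \cite{LT} then found the number of trajectories needed to join any given number of points of $\Z^d$. There are analogues for Brownian interlacements \cite{Li} and for branching interlacements \cite{PZ,Va}. All of these results rest on sharp polynomial estimates of the Green function.

Less is known without such estimates. Teixeira and Tykesson \cite{TT} proved that the interlacement on a transient transitive graph is connected at all levels exactly when the graph is amenable, but they give no bound on the number of trajectories used. Lyons, Peres and Schramm \cite{LPS} showed that two copies of a transitive Markov chain intersect infinitely often exactly when the Green function is not square summable. Halberstam and Hutchcroft \cite{HH} proved that two walks on a component of a translation-invariant random subgraph of $\Z^d$ intersect infinitely often if $d\leq4$. In our terms, the last two results concern diameter one.

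In this paper we compute the diameter for all transitive chains, and we bound it in random environments.

\subsection{The model}\label{sec:model}

Let $p$ be an irreducible transient transition matrix on a countable set $V$, with an invariant measure $m:V\to(0,\infty)$. Let $\hat p(x,y)=m(y)p(y,x)/m(x)$ be its time reversal. Denote by $W$ the set of paths $w:\Z\to V$ that visit each vertex finitely often, and by $W^*$ its quotient by time shifts. Let $Q_x$ be the law of the path with $w(0)=x$ whose forward and backward halves are independent chains with matrices $p$ and $\hat p$.

The measure $\sum_xm(x)Q_x$ is shift invariant. Enumerate $V$, and restrict this measure to the paths whose first visit to the lowest-numbered vertex of their range occurs at time $0$. Let $\nu$ be the image of this restriction in $W^*$. By shift invariance, for every measurable $F\geq0$ on $W$,
\begin{equation}\label{eq:nu}
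\int\sum_{t\in\Z}F\big(w(t+\cdot)\big)\,\nu(dw)=\sum_{x\in V}m(x)\,Q_x[F].
\end{equation}
Taking $F$ supported on the paths that first enter a given finite set at time $0$ shows that, for a reversible chain, $\nu$ is the intensity measure of \cite{Sz,Te}. Such measures for non-reversible chains go back to Hunt \cite{Hu}.

Fix $u>0$, and let $\mu$ be a Poisson point process on $W^*$ with intensity $u\nu$. The \emph{interlacement graph} $G$ has the points of $\mu$ as vertices, and two of them are adjacent if their ranges intersect. We write $\rho$ for the distance in $G$, and put
\[
\diam(G)=\inf\{k\geq1:\rho(w,w')\leq k\text{ for all }w,w'\},\qquad\inf\emptyset=\infty.
\]
Thus a complete graph has diameter $1$ even if it has fewer than two vertices. This convention matters only when $\nu$ is finite, as for a walk with drift on $\Z$.

We call the chain \emph{transitive} if $m\equiv1$ and some group of permutations of $V$ acts transitively and preserves $p$. This includes all irreducible transient random walks on countable groups, and simple random walk on all transient vertex-transitive graphs.

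\subsection{The results}

Let $g(x,y)=\sum_{n\geq0}p^n(x,y)$ be the Green function, and define
\[
S(x,y)=m(x)g(x,y)+m(y)g(y,x)-m(x)1_{\{x=y\}}.
\]
The matrix powers $S^j$ have entries in $[0,\infty]$. Set
\begin{equation}\label{eq:s}
s(p)=\inf\{k\geq1:S^{k+1}(o,o)=\infty\}.
\end{equation}
This does not depend on the vertex $o$. If $p$ is symmetric and $m\equiv1$, then
\begin{equation}\label{eq:ssym}
s(p)=\inf\Big\{k\geq1:\sum_{n}n^kp^n(o,o)=\infty\Big\}.
\end{equation}
Both facts are checked in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
For every transitive chain and every $u>0$,
\[
\P\big(\diam(G)=s(p)\big)=1.
\]
If $s(p)\geq2$, then almost surely $\sup_{w'}\rho(w,w')=s(p)$ for every trajectory $w$ of $\mu$.
\end{theorem}

The theorem of \cite{RS,PT} is the case of $\Z^d$ in part (a) of the following corollary. We write $\asymp$ for equality up to positive constant factors.

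\begin{corollary}\label{cor:examples}
The following hold almost surely.
\begin{itemize}
\item[(a)] For simple random walk on a transient, locally finite, vertex-transitive graph, $\diam(G)=\lceil d/2\rceil-1$ if the graph has polynomial growth of degree $d$, and $\diam(G)=\infty$ otherwise.
\item[(b)] For a symmetric walk on $\Z^d$ with $p(0,x)\asymp|x|^{-d-\alpha}$ for $x\neq0$, where $0<\alpha<\min(2,d)$, we have $\diam(G)=\lceil d/\alpha\rceil-1$.
\item[(c)] For an irreducible finite-range walk on $\Z^d$, $d\geq2$, with non-zero mean, $\diam(G)=\lfloor d/2\rfloor$.
\item[(d)] Let $d\geq4$ be even and $\beta>0$. For a symmetric walk on $\Z^d$ with $p(0,x)\asymp|x|^{-d-2}\log^{\beta-1}(2+|x|)$ for $x\ne0$, the diameter is $d/2-1$ if $\beta\leq2/d$, and $d/2$ if $\beta>2/d$.
\end{itemize}
\end{corollary}

So a drift raises the diameter by one in even dimensions $d\geq4$ and leaves it unchanged in odd dimensions. By (d), the decay exponent of the Green function does not determine the diameter.

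Our second result concerns random conductances, that is, random numbers $\omega(x,y)=\omega(y,x)\in[0,\infty)$. A \emph{cluster} is a connected component of the graph $\{\omega>0\}$. Each cluster $\mathcal C$ that contains an edge carries the chain $p_{\mathcal C}(x,y)=\omega(x,y)/m(x)$, where $m(x)=\sum_y\omega(x,y)$. If this chain is transient, we write $G_{\mathcal C}$ for its interlacement graph.

\begin{theorem}\label{thm:random}
Let $p$ be a symmetric irreducible transient random walk on a countable group $\Gamma$. Let $\omega$ be random conductances on $\Gamma$ with translation-invariant law, such that $\E\,\omega(x,y)\leq\kappa\,p(x,y)$ for some $\kappa<\infty$ and all $x\neq y$. Then for every $u>0$, almost surely, every transient cluster $\mathcal C$ satisfies
\[
s(p_{\mathcal C})\leq\diam(G_{\mathcal C})\leq s(p).
\]
\end{theorem}

\begin{corollary}\label{cor:Zd}
For stationary nearest-neighbor conductances on $\Z^d$, $d\geq3$, with finite mean, almost surely $\diam(G_{\mathcal C})\leq\lceil d/2\rceil-1$ for every transient cluster. Equality holds on the infinite cluster of supercritical Bernoulli bond percolation.
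\end{corollary}

\begin{remark}
Theorem~\ref{thm:random} does not identify the diameter in every random environment, and each of its inequalities can be strict. Let $d\geq5$. If we keep only the edges of $\Z^d$ in the first three directions, the clusters are copies of $\Z^3$ and the diameter is $1$.

Next, give all edges of $\Z^d$ unit conductance, and add independent loops with $\P(\omega(z,z)>t)=t^{-d/(d-2)}$ for $t\geq1$. Loops only delay the trajectories, so the diameter remains $\lceil d/2\rceil-1\geq2$. However, $S(0,z)\geq c|z|^{2-d}\omega(z,z)$, and by the Borel--Cantelli lemma $\omega(z,z)>|z|^{d-2}$ for infinitely many $z$. Hence $s(p_{\mathcal C})=1$. Thus the formula of Theorem~\ref{thm:main} is false even for i.i.d.\ conductances with finite mean.
\end{remark}

Here is an informal description of the proofs. The expected number of ways to go from $x$ to $y$ along $n$ trajectories is at most $u^nS^n(x,y)$. As in \cite{RS}, this gives the lower bound. For the upper bound we have no length scales to work with, so we count chains of trajectories whose intersection points lie in an arbitrary finite set $K$. There are two obstacles.

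The first is that many chains may share trajectories. The corresponding diagrams are hard to estimate for a fixed starting point. Summing over the starting point closes each chain into a cycle, and positive definiteness of $S$ then bounds every diagram by $\tr S_K^{k+1}$, where $S_K$ is the restriction of $S$ to $K$.

The second is that the expected number of chains may vary greatly with the starting point. We therefore remove the points of $K$ one at a time, always taking a point where this number is largest. At such a point a second moment argument succeeds with a universal constant.

The outcome is Lemma~\ref{l:trace}, which holds for every chain. It says, roughly, that $\diam(G)>k$ forces $\tr S_K^{k+1}\leq C|K|$. Both theorems follow by finding sets $K$ that violate this bound.

Section~\ref{sec:notation} contains notation and basic facts. The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Theorem~\ref{thm:random} is proved in Section~\ref{sec:random}, and the corollaries in Section~\ref{sec:cor}.

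\section{Notation and facts about local times and the kernel $S$}\label{sec:notation}

Unless stated otherwise, the chain is any chain as in Section~\ref{sec:model}. We write $P_x$ for the law of the one-sided $p$-chain started at $x$, and $\hat g$ for the Green function of $\hat p$. For a one- or two-sided path $w$, let $\ell_w(x)$ be its number of visits to $x$. Inner products are taken with respect to counting measure.

By \eqref{eq:nu}, for every measurable $\Phi\geq0$ on $W^*$,
\begin{equation}\label{eq:palm}
\int\ell_w(x)\Phi(w)\,\nu(dw)=m(x)Q_x[\Phi].
\end{equation}
Since $m(x)\hat g(x,y)=m(y)g(y,x)$, this gives
\begin{equation}\label{eq:two}
\int\ell_w(x)\ell_w(y)\,\nu(dw)=S(x,y).
\end{equation}
Hence $S$ is symmetric and positive semidefinite. We also have
\begin{equation}\label{eq:gS}
m(x)\max\{g(x,y),\hat g(x,y)\}\leq S(x,y)\leq m(x)\big(g(x,y)+\hat g(x,y)\big),
\end{equation}
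and in particular $m(x)\leq S(x,x)$. Applying \eqref{eq:nu} to the last visit to $x$ gives
\begin{equation}\label{eq:cap}
\nu(w\text{ visits }x)=m(x)/g(x,x)\geq m(x)^2/S(x,x).
\end{equation}
Now consider three visits of a trajectory to $z_1,z_2,z_3$, and apply \eqref{eq:nu} at the middle one. If the middle visit is to $z_1$, the contribution is at most $m(z_1)[g(z_1,z_2)\hat g(z_1,z_3)+\hat g(z_1,z_2)g(z_1,z_3)]$. Therefore
\begin{equation}\label{eq:three}
\int\ell_w(z_1)\ell_w(z_2)\ell_w(z_3)\,\nu(dw)\leq\sum_{i=1}^3\frac2{m(z_i)}\prod_{j\neq i}S(z_i,z_j).
\end{equation}

By irreducibility and \eqref{eq:gS}, $S(y,\cdot)\leq C_{x,y}S(x,\cdot)$ for all $x,y$. So the finiteness of $S^n(x,x)$ does not depend on $x$. Also,
\begin{equation}\label{eq:powers}
S^n(x,x)\geq m(x)^{n-j}S^j(x,x),\qquad1\leq j\leq n.
\end{equation}
If $p$ is symmetric and $m\equiv1$, then $g\leq S\leq2g$ entrywise. Since $g^{k+1}(o,o)=\sum_n\binom{n+k}kp^n(o,o)$, we obtain \eqref{eq:ssym}.

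For a finite set $K$, let $S_K$ be the restriction of $S$ to $K\times K$. We write $S_K^j$ for $(S_K)^j$, with $S_K^0$ the identity. The entries of $S_K^j$ are non-negative, they increase with $K$, and they converge to those of $S^j$ as $K\uparrow V$. As $S_K^j$ is positive semidefinite, its largest entry lies on the diagonal. We will often use the following observation: for integers $j_1,\dots,j_n\geq0$,
\begin{equation}\label{eq:seminorm}
\|F\|=\big\langle F,(S_K^{j_1}\otimes\dots\otimes S_K^{j_n})F\big\rangle^{1/2}
\end{equation}
is a Hilbert seminorm on functions on $K^n$, and $0\leq F\leq F'$ implies $\|F\|\leq\|F'\|$.

We also use the Mecke formula \cite[Chapter 4]{LaP}. For $\Phi\geq0$, the expected sum of $\Phi(w_1,\dots,w_n,\mu-\sum_i\delta_{w_i})$ over all $n$-tuples of distinct points of $\mu$ equals $u^n\int\E\,\Phi(w_1,\dots,w_n,\mu)\,d\nu^{\otimes n}$.

The last fact is a form of Kesten's amenability criterion.

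\begin{lemma}\label{l:folner}
Let the chain be transitive, with $s(p)<\infty$. Fix $o\in V$, and for each $x$ fix a symmetry $\sigma_x$ of $p$ with $\sigma_xo=x$. For every finite $D\subset V$ and $\delta>0$, there is a finite non-empty set $K$ such that $\sigma_xD\subset K$ for at least $(1-\delta)|K|$ of the vertices $x\in K$.
\end{lemma}

\begin{proof}
Put $b(K)=\sum_{x\in K,\,y\notin K}p(x,y)$. As $p$ is doubly stochastic, $b(K)$ is unchanged if $p$ is replaced by the symmetric matrix $(p+\hat p)/2$. Suppose that $b(K)\geq h|K|$ for some $h>0$ and all finite $K$. Cheeger's inequality \cite[Theorem 6.7]{LP} then gives $\langle f,(I-p)f\rangle\geq\frac{h^2}2\|f\|_2^2$ for all $f\in\ell^2(V)$. Hence $\|(I-\lambda p)^{-1}\|\leq2/(\lambda h^2)$ for $0<\lambda<1$. Letting $\lambda\uparrow1$ shows that $g$ and $S$ are bounded operators, contrary to $s(p)<\infty$. So $\inf_Kb(K)/|K|=0$.

Choose $n$ and $\eta>0$ such that each $z\in D$ has $p^t(o,z)\geq\eta$ for some $t\leq n$. If $x\in K$ and $\sigma_xD\not\subset K$, the chain started at $x$ leaves $K$ by time $n$ with probability at least $\eta$. Since counting measure is invariant, these exit probabilities sum over $x\in K$ to at most $nb(K)$. Thus there are at most $nb(K)/\eta$ such vertices.
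\end{proof}

\section{Proof of Theorem~\ref{thm:main}: lower bound on the diameter}\label{sec:lower}

In a transitive chain, the next lemma applies with $B=V$ whenever $1\leq k<s(p)$. It therefore gives the lower bounds in Theorem~\ref{thm:main}.

\begin{lemma}\label{l:lower}
Let $k\geq1$. Suppose that there are $\eps>0$ and an infinite set $B\subset V$ such that $m(y)\geq\eps$ and $S^{k+1}(y,y)\leq1/\eps$ for all $y\in B$. Then almost surely $G$ is infinite, and for every trajectory $w$ of $\mu$ there is a trajectory $w'$ with $\rho(w,w')>k$.
\end{lemma}

\begin{proof}
By \eqref{eq:powers}, for $n\leq k+1$ the function $y\mapsto S^n(y,y)$ is bounded on $B$, and hence finite everywhere. We show by induction on $n\leq k+1$ that, for every $x$,
\begin{equation}\label{eq:decay}
S^n(x,y)\to0\quad\text{as $y$ leaves every finite subset of $B$}.
\end{equation}
For $n=1$ this follows from $\sum_yS(x,y)^2=S^2(x,x)<\infty$. For $n\geq2$, write $n=2a+b$ with $a\geq1$ and $b\in\{0,1\}$, and put $f=S^a(x,\cdot)$. For any finite $D$, the Cauchy--Schwarz inequality for the form $S^b$ gives
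\[
S^n(x,y)\leq\sum_{z\in D}f(z)S^{a+b}(z,y)+\big\langle f1_{D^c},S^b(f1_{D^c})\big\rangle^{1/2}S^n(y,y)^{1/2}.
\]
The first term tends to $0$, because $a+b<n$. Since $\langle f,S^bf\rangle=S^n(x,x)<\infty$, the second term is small for large $D$, uniformly in $y\in B$. This proves \eqref{eq:decay}.

We can therefore choose distinct $y_1,y_2,\ldots\in B$ such that
\[
\sum_{i<j}S(y_i,y_j)\leq1\qquad\text{and}\qquad\sum_i\sum_{n=1}^{k+1}S^n(x,y_i)<\infty\quad\text{for every }x\in V.
\]
By inclusion--exclusion, \eqref{eq:two} and \eqref{eq:cap}, the trajectories that visit $\{y_1,\dots,y_N\}$ have $\nu$-measure at least $cN-1$, with $c>0$ independent of $N$. So almost surely infinitely many trajectories of $\mu$ visit $\{y_1,y_2,\dots\}$. Each vertex is visited by finitely many trajectories, so infinitely many of the $y_i$ are visited.

Suppose that a trajectory through $x$ and a trajectory through $y$ are at distance at most $k$. Then there are $n\leq k+1$ distinct trajectories $w_1,\dots,w_n$ and vertices $x=z_0,z_1,\dots,z_n=y$ such that $w_j$ visits both $z_{j-1}$ and $z_j$. By the Mecke formula and \eqref{eq:two}, this event has probability at most $\sum_{n=1}^{k+1}u^nS^n(x,y)$. By the Borel--Cantelli lemma, almost surely, for every $x$ it occurs for only finitely many $y=y_i$. Given $w$, take $x$ in its range, and take $w'$ through one of the other visited vertices $y_i$.
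\end{proof}

\section{Proof of Theorem~\ref{thm:main}: upper bound on the diameter}\label{sec:upper}

In Section~\ref{sec:fixed} we fix two paths and show that they are likely to be linked by $\mu$ if there are many potential links that overlap little. In Section~\ref{sec:moments} we bound the overlap from above and the number of potential links from below. These estimates are combined in Section~\ref{sec:trace}, where we prove the trace bound and complete the proof of Theorem~\ref{thm:main}.

We fix $k\geq1$. Constants $C$ may change from line to line. They depend only on $k$, $u$ and the parameters $\eps$ and $M$ below. In particular, they do not depend on the chain or on any finite set.

\subsection{Linking two fixed paths}\label{sec:fixed}

Two paths $X,Y$ are \emph{$k$-linked} if, for some $0\leq n\leq k-1$, there are points $w_1,\dots,w_n$ of $\mu$ such that consecutive members of $X,w_1,\dots,w_n,Y$ intersect. For fixed $X$ and $Y$, let $q_k(X,Y)$ be the probability that they are not $k$-linked. It can only decrease when $k$ is increased or the ranges of $X,Y$ are enlarged.

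For a finite set $K$ and $r\geq0$, define
\[
Z_r(w,w')=\sum_{z,z'\in K}\ell_w(z)S_K^r(z,z')\ell_{w'}(z').
\]
So $Z_0$ counts intersections in $K$, and by \eqref{eq:two},
\begin{equation}\label{eq:conv}
\int Z_a(w,v)Z_b(v,w')\,\nu(dv)=Z_{a+b+1}(w,w').
\end{equation}
Given $X$ and $Y$, put $w_0=X$ and $w_k=Y$, and define
\[
f(w_1,\dots,w_{k-1})=\prod_{i=1}^kZ_0(w_{i-1},w_i).
\]
Then $\int f\,d\nu^{\otimes(k-1)}=Z_{k-1}(X,Y)$. Let $\Pi$ be the set of pairs $(a,b)\neq(0,k)$ with $0\leq a<b\leq k$. We measure the overlap between links by
\[
R_K(X,Y)=\sum_{(a,b)\in\Pi}\int f(w_1,\dots,w_{k-1})\,Z_{b-a-1}(w_a,w_b)\,d\nu^{\otimes(k-1)}.
\]
This quantity is increasing in $K$, $\ell_X$ and $\ell_Y$, and it vanishes if $k=1$.

\begin{lemma}\label{l:poisson}
If $q_k(X,Y)\geq\eps>0$, then for every finite $K$ and every $L\geq1$,
\[
Z_{k-1}(X,Y)\leq CL^k+R_K(X,Y)/L.
\]
\end{lemma}

\begin{proof}
If $k=1$, then $X$ and $Y$ are disjoint and the left side is $0$. Let $k\geq2$. Call $(w_1,\dots,w_{k-1})$ good if $Z_{b-a-1}(w_a,w_b)\leq L$ for all $(a,b)\in\Pi$. Put $F=f1_{\{\text{good}\}}$ and $T=\int F\,d\nu^{\otimes(k-1)}$. By Markov's inequality,
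\[
Z_{k-1}(X,Y)\leq T+R_K(X,Y)/L.
\]
It remains to bound $T$, and we may assume $T>0$.

As in \cite{RS}, write $\mu$ as a sum of independent Poisson processes $\mu_1,\dots,\mu_{k-1}$, each of intensity $\lambda\nu$ with $\lambda=u/(k-1)$. Let $N$ be the sum of $F(w_1,\dots,w_{k-1})$ over all choices of $w_i$ in $\mu_i$. Then $\E N=\lambda^{k-1}T$, and $N>0$ implies that $X$ and $Y$ are $k$-linked.

Expand $\E N^2$ according to the set $J\subset\{1,\dots,k-1\}$ of positions at which the two tuples use the same point. The term $J=\emptyset$ equals $(\E N)^2$. For $J\neq\emptyset$, bound $F$ by $f$ in the second tuple and integrate out its coordinates outside $J$. By \eqref{eq:conv}, this produces the product of $Z_{b-a-1}(w_a,w_b)$ over consecutive elements $a<b$ of $J\cup\{0,k\}$. All these pairs belong to $\Pi$ and the first tuple is good, so the product is at most $L^k$. Hence
\[
\operatorname{Var}N\leq\sum_{J\neq\emptyset}\lambda^{2(k-1)-|J|}L^kT.
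\]
Chebyshev's inequality now gives $\eps\leq\P(N=0)\leq(1+1/\lambda)^{k-1}L^k/T$.
\end{proof}

\subsection{Bounds on the overlap and on the number of links}\label{sec:moments}

In this subsection, $K$ is a finite set satisfying
\begin{equation}\label{eq:hyp}
m(z)\geq\eps\quad\text{and}\quad S_K^j(z,z)\leq M\qquad\text{for all }z\in K\text{ and }1\leq j\leq k.
\end{equation}
Every subset of $K$ then satisfies \eqref{eq:hyp} as well.

\begin{lemma}\label{l:overlap}
Under \eqref{eq:hyp}, we have $\sum_{x\in K}Q_x\otimes Q_x[R_K]\leq C\tr S_K^{k+1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:palm},
\[
\eps^2\sum_{x\in K}Q_x\otimes Q_x[R_K]\leq\iint Z_0(w_0,w_k)R_K(w_0,w_k)\,\nu(dw_0)\,\nu(dw_k).
\]
The factor $Z_0(w_0,w_k)$ closes the chain $w_0,\dots,w_k$ into a cycle. Consider the term of $R_K$ indexed by $(a,b)$, and put $r=b-a-1$, so that $0\leq r\leq k-2$. The two arcs of the cycle between $w_a$ and $w_b$ contain $r$ and $k-1-r$ other trajectories. Integrating these out with \eqref{eq:conv} leaves
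\[
\iint Z_r(w,w')^2Z_{k-1-r}(w,w')\,\nu(dw)\,\nu(dw')=\|\Psi\|^2.
\]
Here $\Psi(z_1,z_2,z_3)$ is the left side of \eqref{eq:three}, and $\|\cdot\|$ is the seminorm \eqref{eq:seminorm} with exponents $(r,r,k-1-r)$.

Put $F_i(z_1,z_2,z_3)=\prod_{j\neq i}S(z_i,z_j)$. By \eqref{eq:three} and the triangle inequality,
\[
\|\Psi\|\leq\frac2\eps\big(\|F_1\|+\|F_2\|+\|F_3\|\big).
\]
Summing over the two coordinates other than $z_i$ gives
\begin{align*}
\|F_1\|^2=\|F_2\|^2&=\sum_{z,z'\in K}S_K^{r+2}(z,z')\,S_K^r(z,z')\,S_K^{k+1-r}(z,z'),\\
\|F_3\|^2&=\sum_{z,z'\in K}S_K^{r+2}(z,z')\,S_K^{r+2}(z,z')\,S_K^{k-1-r}(z,z').
\end{align*}
In both sums the first factor is at most $M$, because $r+2\leq k$. The exponents of the other two factors add up to $k+1$. Thus $\|F_i\|^2\leq M\tr S_K^{k+1}$ for each $i$.
\end{proof}

We say that $y$ is \emph{$\eps$-accessible} from $x$ if $p^n(x,y)\geq\eps$ for some $n\leq1/\eps$. For $y,y'\in V$, define
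\[
H_K(y,y')=\sum_{z,z'\in K}g(y,z)S_K^{k-1}(z,z')g(y',z').
\]
This is the expectation of $Z_{k-1}(X,Y)$ under $P_y\otimes P_{y'}$. Define $\hat H_K$ in the same way from $\hat g$. The second moment computation in the next proof adapts that of Le Gall and Rosen \cite{LR} and of \cite[Section~5]{LPS}, which is the case $k=1$.

\begin{lemma}\label{l:walks}
Assume \eqref{eq:hyp}. Let $x$ maximize $H_K(z,z)$ over $z\in K$, and put $\Lambda=H_K(x,x)$. There is $\Lambda_0=\Lambda_0(\eps,M)$ such that, if $\Lambda\geq\Lambda_0$ and $y,y'$ are $\eps$-accessible from $x$, then
\[
P_y\otimes P_{y'}\big(Z_{k-1}(X,Y)\geq\Lambda/4\big)\geq1/64.
\]
The same holds for the chain $\hat p$ and the function $\hat H_K$.
\end{lemma}

\begin{proof}
Write $H=H_K$, and let $v_z$ be the restriction of $g(z,\cdot)$ to $K$. Then $H(z,z')$ is the inner product of $v_z$ and $v_{z'}$ for the seminorm \eqref{eq:seminorm} with the single exponent $k-1$. By the strong Markov property at the entrance time of $K$, every $v_z$ is a combination of the $v_{z'}$, $z'\in K$, with non-negative coefficients of sum at most $1$. So $\|v_z\|^2\leq\Lambda$ for all $z\in V$, and therefore $H\leq\Lambda$ on $V\times V$.

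We first bound the mean. We have $H(z,x)=\sum_{z'\in K}g(z,z')\varphi(z')$ with $\varphi=S_K^{k-1}v_x$. By \eqref{eq:gS} and \eqref{eq:hyp}, $0\leq\varphi\leq M/\eps$. Take $n\leq1/\eps$ with $p^n(x,y)\geq\eps$. The Markov property at time $n$ gives
\[
\Lambda=H(x,x)\leq nM/\eps+p^n(x,y)H(y,x)+\big(1-p^n(x,y)\big)\Lambda.
\]
Thus $H(y,x)\geq\Lambda-M\eps^{-3}$, and the same holds for $y'$. It follows that $\|v_x-v_{y'}\|^2\leq2\Lambda-2H(y',x)\leq2M\eps^{-3}$. Hence
\[
H(y,y')\geq H(y,x)-\|v_y\|\,\|v_x-v_{y'}\|\geq\Lambda-M\eps^{-3}-(2M\eps^{-3}\Lambda)^{1/2}\geq\Lambda/2,
\]
provided that $\Lambda_0$ is large enough.

For the second moment, use the seminorm with exponents $(k-1,k-1)$. Let $\Psi_y(z,z')=E_y[\ell_X(z)\ell_X(z')]$. The second moment of $Z_{k-1}(X,Y)$ is the inner product of $\Psi_y$ and $\Psi_{y'}$. We have $\Psi_y(z,z')\leq F(z,z')+F(z',z)$, where $F(z,z')=g(y,z)g(z,z')$. Moreover,
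\[
\|F\|^2=\sum_{z,z'\in K}g(y,z)S_K^{k-1}(z,z')g(y,z')\,H(z,z')\leq\Lambda H(y,y)\leq\Lambda^2.
\]
So $\|\Psi_y\|\leq2\Lambda$, and likewise $\|\Psi_{y'}\|\leq2\Lambda$. The second moment is therefore at most $4\Lambda^2$. The Paley--Zygmund inequality bounds the required probability from below by $\frac14(\Lambda/2)^2/(4\Lambda^2)=1/64$.

The proof for $\hat p$ is identical, since $p$ and $\hat p$ have the same kernel $S$.
\end{proof}

\subsection{Separated vertices and the trace bound}\label{sec:trace}

\begin{definition}
A vertex $x$ is \emph{$(k,\eps)$-separated} if $m(x)\geq\eps$, $S(x,x)\leq1/\eps$, and the following holds for each of the chains $p$ and $\hat p$. There are vertices $y,y'$, both $\eps$-accessible from $x$ for that chain, such that independent copies $X,Y$ of that chain started at $y,y'$ satisfy $q_k(X,Y)\geq\eps$ with probability at least $127/128$.
\end{definition}

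A $(k,\eps)$-separated vertex is also $(j,\eps)$-separated for every $1\leq j\leq k$.

\begin{lemma}\label{l:sep}
If $\P(\diam(G)>k)>0$, then every vertex is $(k,\eps)$-separated for some $\eps>0$.
\end{lemma}

\begin{proof}
By the Mecke formula, the expected number of ordered pairs at distance greater than $k$ is $u^2\iint q_k\,d\nu\,d\nu$. This integral is therefore positive. By \eqref{eq:palm}, there are $x_1,x_2$ with $Q_{x_1}\otimes Q_{x_2}(q_k>0)>0$. Deleting parts of the paths can only increase $q_k$, so the forward halves $X,Y$ satisfy $q_k(X,Y)>0$ with positive probability. For the same reason, and by the Markov property,
\[
P_{X(n)}\otimes P_{Y(n)}(q_k>0)\geq P_{x_1}\otimes P_{x_2}\big(q_k>0\,\big|\,X(t),Y(t),\ t\leq n\big).
\]
By L\'evy's zero-one law, the right side tends to $1$ with positive probability. Hence $P_y\otimes P_{y'}(q_k>0)>127/128$ for some $y,y'$. The backward halves give such a pair for $\hat p$. Both chains are irreducible, so for any given $x$ all the requirements hold once $\eps$ is small enough.
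\end{proof}

\begin{lemma}\label{l:trace}
If $K$ is a finite set of $(k,\eps)$-separated vertices that satisfies \eqref{eq:hyp}, then
\[
\tr S_K^{k+1}\leq C|K|.
\]
\end{lemma}

\begin{proof}
Let $n=|K|$ and $K_n=K$. For $i=n,n-1,\dots,1$, define
\[
\Lambda_i=\max_{z\in K_i}\max\big\{H_{K_i}(z,z),\hat H_{K_i}(z,z)\big\},
\]
let $x_i\in K_i$ attain this maximum, and put $K_{i-1}=K_i\setminus\{x_i\}$.

The trace of $S_K^{k+1}$ is a sum over cyclic sequences of $k+1$ points of $K$. Each sequence lies in $K_i$ and contains $x_i$ for exactly one $i$, and $x_i$ may occupy any of $k+1$ positions. Further, $S_{K_i}^{k+1}(x_i,x_i)$ is the squared seminorm of $S(x_i,\cdot)$ for the matrix $S_{K_i}^{k-1}$. By \eqref{eq:gS} and the triangle inequality, it is at most $4m(x_i)^2\Lambda_i\leq4\eps^{-2}\Lambda_i$. Therefore
\begin{equation}\label{eq:order}
\tr S_K^{k+1}\leq(k+1)\sum_{i=1}^nS_{K_i}^{k+1}(x_i,x_i)\leq C\sum_{i=1}^n\Lambda_i.
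\end{equation}

We claim that for every $i$ and every $L\geq1$,
\begin{equation}\label{eq:claim}
\Lambda_i\leq CL^k+\frac CL\,Q_{x_i}\otimes Q_{x_i}[R_K].
\end{equation}
We may assume that $\Lambda_i\geq\Lambda_0$. We may also assume that $\Lambda_i=H_{K_i}(x_i,x_i)$, since otherwise the same argument applies to $\hat p$ and the backward halves of the paths. Take $y,y'$ from the definition of separation of $x_i$, and define $Z_{k-1}$ using the set $K_i$. By Lemma~\ref{l:walks}, with $P_y\otimes P_{y'}$-probability at least $1/64-1/128=1/128$, we have both $Z_{k-1}(X,Y)\geq\Lambda_i/4$ and $q_k(X,Y)\geq\eps$. On this event, Lemma~\ref{l:poisson} gives
\[
\Lambda_i/4\leq CL^k+R_{K_i}(X,Y)/L\leq CL^k+R_K(X,Y)/L.
\]
Taking expectations, we get $\Lambda_i/512\leq CL^k+E_y\otimes E_{y'}[R_K]/L$. Since $y$ and $y'$ are $\eps$-accessible from $x_i$, the Markov property and the monotonicity of $R_K$ yield
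\[
\eps^2\,E_y\otimes E_{y'}[R_K]\leq Q_{x_i}\otimes Q_{x_i}[R_K].
\]
This proves \eqref{eq:claim}.

Now sum \eqref{eq:claim} over $i$, and apply \eqref{eq:order} and Lemma~\ref{l:overlap}:
\[
\tr S_K^{k+1}\leq CL^k|K|+\frac CL\tr S_K^{k+1}.
\]
The trace is finite and $C$ does not depend on $L$. Choosing $L=\max(1,2C)$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: upper bound]
We may assume that $k=s(p)$ is finite. Suppose that $\P(\diam(G)>k)>0$. By Lemma~\ref{l:sep} and transitivity, all vertices are $(k,\eps)$-separated with the same $\eps$. By \eqref{eq:s}, the number $M=\max_{1\leq j\leq k}S^j(o,o)$ is finite, so every finite set satisfies \eqref{eq:hyp}. Lemma~\ref{l:trace} gives a constant $C$ with $\tr S_K^{k+1}\leq C|K|$ for all finite $K$.

On the other hand, $S^{k+1}(o,o)=\infty$, so some finite set $D\ni o$ has $S_D^{k+1}(o,o)>2C$. By Lemma~\ref{l:folner}, there is a set $K$ such that $\sigma_xD\subset K$ for at least half of the vertices $x\in K$. Each of these has $S_K^{k+1}(x,x)>2C$. Hence $\tr S_K^{k+1}>C|K|$, a contradiction.
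\end{proof}

\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}

Here $m$, $g$ and $S$ refer to the chains $p_{\mathcal C}$ on the transient clusters, and we set $g=S=0$ between different clusters. We write $o$ for the identity of $\Gamma$. The hypotheses imply that $m$ is almost surely finite.

\subsection{Lower bound}

For $k\geq1$ and rational $\eps>0$, let $B$ be the set of vertices $y$ in transient clusters with $m(y)\geq\eps$ and $S^{k+1}(y,y)\leq1/\eps$. Almost surely, every infinite cluster that meets $B$ does so in an infinite set. Indeed, let each vertex whose cluster has a finite non-empty intersection with $B$ spread a unit mass evenly over that intersection. By translation invariance, the expected mass received by $o$ equals the expected mass sent by $o$, which is at most $1$. So no vertex receives infinite mass.

If $k<s(p_{\mathcal C})$, then $\mathcal C$ meets $B$ for some $\eps$. Lemma~\ref{l:lower} then gives $\diam(G_{\mathcal C})>k$.

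\subsection{Upper bound}

Let $k=s(p)<\infty$, and suppose that the bound fails with positive probability. By Lemma~\ref{l:sep}, there is $\eps>0$ such that the set $B$ of vertices that lie in a transient cluster and are $(k,\eps)$-separated in it satisfies $\delta=\P(o\in B)>0$. Let $\gamma(x,y)=g(x,y)/m(y)$. This kernel is symmetric and positive semidefinite.

\emph{Step 1: a large set with small trace.} We claim that there is a non-random $M$ such that, for every finite $A\subset\Gamma$, some $K\subset A\cap B$ satisfies
\begin{equation}\label{eq:small}
|K|\geq2^{-k}|A\cap B|\qquad\text{and}\qquad\tr\gamma_K^{k+1}\leq M|A|.
\end{equation}
We work in each cluster $\mathcal C$ separately. The set $A\cap B\cap\mathcal C$ satisfies \eqref{eq:hyp} with $k$ replaced by $1$. Suppose that a subset $K$ of it satisfies \eqref{eq:hyp} with $k$ replaced by some $j\leq k$. Lemma~\ref{l:trace} gives $\tr S_K^{j+1}\leq C|K|$, so at least half of the points of $K$ have $S_K^{j+1}(z,z)\leq2C$. Discarding the others gives a set satisfying \eqref{eq:hyp} for $j+1$, with a new constant. After $k$ such steps, the diagonal of $S_K^{k+1}$ is bounded by a constant depending only on $k,u,\eps$. Finally, \eqref{eq:gS} gives $S\geq\eps^2\gamma$ entrywise on $B\times B$. This proves the claim.

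\emph{Step 2: test functions.} Let $\mathcal E(f)=\frac12\sum_{x,y}\omega(x,y)(f(x)-f(y))^2$. By hypothesis,
\begin{equation}\label{eq:energy}
\E\,\mathcal E(f)\leq\kappa\langle f,(I-p)f\rangle\leq2\kappa\|f\|_2^2.
\end{equation}
On transient clusters, $\gamma$ is the reproducing kernel of $\mathcal E$. Hence, for finitely supported $f$ and every $\varphi$ finitely supported in $B$,
\begin{equation}\label{eq:dirichlet}
\langle\varphi,f\rangle^2\leq\langle\varphi,\gamma\varphi\rangle\,\mathcal E(f).
\end{equation}
By truncation and \eqref{eq:energy}, for each fixed $f\in\ell^2(\Gamma)$ this remains true almost surely, simultaneously for all $\varphi$.

For $\eta>0$, let $U=((1+\eta)I-p)^{-1}$. This is a bounded, positive, translation-invariant operator on $\ell^2(\Gamma)$. Put $a=U^{k+1}(o,o)$. Since $k=s(p)$, monotone convergence shows that $a\to\infty$ as $\eta\downarrow0$. Define
\[
\psi_z=U^{k/2}1_{\{z\}},\qquad f_z=U\psi_z,\qquad z\in\Gamma.
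\]
For every $x$, we have $\sum_z\psi_z(x)f_z(x)=a$, and the sum converges absolutely. Let $\delta'=2^{-k-2}\delta$. By Lemma~\ref{l:folner} applied to $p$, there is a non-random finite non-empty set $A$, depending on $\eta$, such that
\begin{equation}\label{eq:tail}
\sum_{x\in A}\sum_{z\notin A}|\psi_z(x)f_z(x)|\leq\delta'a|A|.
\end{equation}
Since $I-p\leq U^{-1}$ as quadratic forms, \eqref{eq:energy} gives $\E\,\mathcal E(f_z)\leq\kappa\langle\psi_z,U\psi_z\rangle=\kappa a$.

The event $|A\cap B|\geq\delta|A|/2$ has probability at least $\delta/2$. The event $\sum_{z\in A}\mathcal E(f_z)\leq4\kappa a|A|/\delta$ has probability at least $1-\delta/4$. Fix an environment in which both occur and \eqref{eq:dirichlet} holds for all $f_z$. Take $K$ as in \eqref{eq:small}, and put $\varphi_z=1_K\psi_z$. Then $|K|\geq2\delta'|A|$, so \eqref{eq:tail} gives
\[
\sum_{z\in A}\langle\varphi_z,f_z\rangle\geq a|K|-\delta'a|A|\geq\delta'a|A|.
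\]
By \eqref{eq:dirichlet} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:big}
\sum_{z\in A}\langle\varphi_z,\gamma\varphi_z\rangle\geq\frac{\delta\,\delta'^2}{4\kappa}\,a|A|.
\end{equation}

\emph{Step 3: the contradiction.} Let $(e_i)$ be an orthonormal eigenbasis of $\gamma_K$, extended by zero outside $K$, with eigenvalues $\lambda_i\geq0$. Note that $\sum_{z\in\Gamma}\langle e_i,\psi_z\rangle^2=\langle e_i,U^ke_i\rangle$ and $\sum_i\langle e_i,U^{k+1}e_i\rangle=a|K|$. Jensen's inequality for the spectral measure of $U$, H\"older's inequality and \eqref{eq:small} give
\begin{align*}
\sum_{z\in A}\langle\varphi_z,\gamma\varphi_z\rangle
&\leq\sum_i\lambda_i\langle e_i,U^ke_i\rangle
\leq\sum_i\lambda_i\langle e_i,U^{k+1}e_i\rangle^{k/(k+1)}\\
&\leq(M|A|)^{1/(k+1)}(a|A|)^{k/(k+1)}.
\end{align*}
Together with \eqref{eq:big}, this bounds $a$ by a constant independent of $\eta$. Since $a\to\infty$ as $\eta\downarrow0$, we have a contradiction. \qed

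\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) We use the following known dichotomy for simple random walk on a transitive graph; see \cite[Theorem 5.11 and Section 14]{Wo}. Either the volume of balls of radius $n$ is of order $n^d$ for an integer $d$, and then $p^{2n}(o,o)\asymp n^{-d/2}$. Or the growth is faster than every polynomial, and then $p^n(o,o)$ decays faster than every power. The claim follows from \eqref{eq:ssym}.

For the other parts, let $\phi$ be the characteristic function of a step. By \eqref{eq:gS} and monotone convergence, $S^{k+1}(0,0)=\infty$ if and only if
\[
\lim_{\lambda\uparrow1}\int_{[-\pi,\pi]^d}\Big(\operatorname{Re}\frac1{1-\lambda\phi(\theta)}\Big)^{k+1}d\theta=\infty.
\]
By irreducibility, only a neighborhood of $\theta=0$ matters.

(b) Here $1-\phi(\theta)\asymp|\theta|^\alpha$, so the limit is infinite exactly when $\alpha(k+1)\geq d$.

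(c) Write $\theta=(t,\xi)$, where $t$ is the component along the mean, and put $h=1-\lambda+|\xi|^2$. Near $0$ we have $1-\operatorname{Re}\phi\asymp|\theta|^2$ and $\operatorname{Im}\phi=vt+O(|\theta|^3)$ with $v\neq0$. Hence, for $\lambda$ near $1$,
\[
\operatorname{Re}\frac1{1-\lambda\phi}\asymp\frac{h+t^2}{h^2+t^2}.
\]
The integral over $t$ of the $(k+1)$th power is of order $h^{-k}$. So the limit is infinite exactly when $2k\geq d-1$.

(d) Here $1-\phi(\theta)\asymp|\theta|^2\log^\beta(1/|\theta|)$ near $0$. The limit is finite for $k+1<d/2$ and infinite for $k+1>d/2$. For $k+1=d/2$, it is infinite exactly when $\beta d/2\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Zd}]
The upper bound is Theorem~\ref{thm:random} with $p$ the simple random walk on $\Z^d$. On the infinite percolation cluster $\mathcal C$ we have $m\leq2d$, so $S\leq4d\,g$ entrywise. Let $h_t(x)$ be the return probability at time $t$ of the rate-one continuous-time walk on $\mathcal C$. By \cite[Theorem 1]{Ba}, almost surely $h_t(x)=O(t^{-d/2})$ for every $x\in\mathcal C$. Hence $\mathcal C$ is transient, and
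\[
g^{k+1}(x,x)=\int_0^\infty\frac{t^k}{k!}\,h_t(x)\,dt<\infty\qquad\text{for }k<d/2-1.
\]
Thus $s(p_{\mathcal C})\geq\lceil d/2\rceil-1$, and the lower bound of Theorem~\ref{thm:random} gives equality.
\end{proof}

\end{document}
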